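\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\clph{\mathrm{CLP}(\mathsf{H})}
\def\Fs{\mathcal{F}}
\def\Fo{\mathcal{F}_{\mathsf{o}}}
\def\Fu{\mathcal{F}_{\mathsf{u}}}
\def\fo{f_{\mathsf{o}}}
\def\fu{f_{\mathsf{u}}}
\def\R{\mathsf{R}}
\def\K{\mathcal{K}}
\def\U{\mathcal{U}}
\def\inC{\mathrel{\mathsf{in}}}
\def\tp{\mathit{type}}
\def\val{\mathit{val}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\bt{\mathbf{t}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\PSPACE{\textsf{PSPACE}}
\def\NEXP{\textsf{NEXP}}
\newcommand\sem[1]{[\![#1]\!]}

\title{$\clph$: The Boundary of Decidable Constraint Solving for Hedges}
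\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The constraint solver of $\clph$, constraint logic programming over hedges, terminates but can miss unsatisfiability. It is known to be complete for well-moded and for KIF constraints. We determine how far the detection of unsatisfiability can be extended. Satisfiability is \PSPACE-complete if all function symbols are ordered, \NEXP-complete if all are unordered, and undecidable otherwise. The obstacle is a hedge variable that occurs both under an ordered symbol in an equation and under an unordered symbol. Without such variables, and more generally on a class containing both known fragments, the problem is \NEXP-complete. One such variable makes it undecidable. To prove this, we show that word equations become undecidable when linear conditions are imposed on the letter counts of a single unknown.
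\end{abstract}

\section{Introduction}

In an unranked term a function symbol may take any number of arguments, and a list of such terms is called a hedge. Variables that stand for whole hedges allow short programs over lists, multisets and XML documents, but they make equations hard to solve. Dundua, Florido, Kutsia and Marin~\cite{DFKM} built the language $\clph$ on this domain. Its function symbols are ordered or unordered, according to whether the order of their arguments matters. Its constraints are equations and memberships in regular hedge languages. Their main result is a terminating solver that turns each constraint into an equivalent one that is either $\mathsf{false}$ or partially solved. A partially solved constraint may still have no solution. They show that this does not happen for well-moded and for KIF constraints, where the solver reaches a solved form.

Our aim is to find out when unsatisfiability can be detected, and at what cost. Call a hedge variable \emph{mixed} if it is an argument of an ordered symbol in some equation and also an argument of an unordered symbol somewhere. We prove the following (Theorem~\ref{thm:main}).
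\begin{itemize}
\item With only ordered symbols, satisfiability is \PSPACE-complete.
\item With only unordered symbols, it is \NEXP-complete.
\item With both kinds, it is \NEXP-complete for constraints without mixed variables, and for the larger class of \emph{tame} constraints, which includes all well-moded and all KIF constraints. It is undecidable as soon as one mixed variable is allowed.
\end{itemize}
Thus the solver can be made to detect every failure on tame constraints, and no terminating solver does so on the whole language.

For ordered symbols, decidability is known: see Kutsia~\cite{Kutsia} for equations, and Kutsia and Marin~\cite{KM} for equations with regular hedge constraints. Hedge equations also reduce to context unification~\cite{KLV}, which is in \PSPACE, and in \textsf{EXPTIME} with regular tree constraints~\cite{Jez19}. Our \PSPACE\ bound is a short reduction to word equations with regular constraints~\cite{DGH}. The substance of our decidability result is the treatment of unordered symbols. It leads to word equations over an exponentially large alphabet, for which the direct use of~\cite{DGH} needs exponential space, as it does for the sequence theories of~\cite{JLMR}. We avoid this by a version of Je\.z's recompression~\cite{Jez16,DJP}.

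On the negative side, word equations with counting constraints are undecidable by B\"uchi and Senger~\cite{BS}. Day et al.~\cite{Day} proved the same for abelian equivalence, which is what $\fu(\bar x)\doteq\fu(\bar y)$ expresses for an unordered symbol $\fu$. Undecidability with an unrestricted number of mixed variables follows easily. Counting \emph{in}equations, in contrast, are decidable~\cite{CZ}. Very recently Gambhir~\cite{Gambhir} showed that word equations with length constraints are undecidable. All these undecidability results measure several unknowns, whereas one mixed variable lets us measure only one. We show that this suffices (Theorem~\ref{thm:words}). The plan of our proof is Gambhir's: isolate a sparse matrix orbit by several tests linked through commuting matrices, and then obtain multiplication from multiples of that orbit and divisibility. What we add is a system of equations in which the orbit appears in the letter counts of one word, and a compactness argument that isolates it.

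Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:examples} gives two examples. Section~\ref{sec:tame} treats tame constraints, and Section~\ref{sec:mixed} constraints with one mixed variable. The consequences for the solver are drawn in Section~\ref{sec:solver}, and Section~\ref{sec:conclusion} concludes. Proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

We use the language of~\cite{DFKM}. The signature $\Fs=\Fo\cup\Fu$ is a fixed, finite, nonempty set of \emph{ordered} symbols $\fo\in\Fo$ and \emph{unordered} symbols $\fu\in\Fu$. There are term variables $x$, hedge variables $\bar x$, and function variables $X$. Terms, hedges and regular hedge expressions are given by
\begin{align*}
t &::= x \mid f(H)\mid X(H),\\
H &::= \text{a finite sequence of terms and hedge variables},\\
\R &::= \mathtt{eps}\mid \R\cdot\R\mid \R+\R\mid \R^*\mid f(\R).
\end{align*}
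We write $f$ for $f()$, a term of height $1$. Ground terms are identified if they differ only in the order of arguments of unordered symbols. An expression $\R$ denotes a set $\sem{\R}$ of ground hedges in the usual way, with $\sem{f(\R)}=\{f(H)\mid H\in\sem{\R}\}$.

The \emph{primitive constraints} are equations $s\doteq t$ and membership atoms $H\inC\R$. An equation $H\doteq H'$ between hedges abbreviates $\fo(H)\doteq\fo(H')$. A \emph{constraint} is a disjunction of conjunctions of primitive constraints, which is the form on which the solver of~\cite{DFKM} works. A \emph{solution} makes the constraint true by mapping the three kinds of variables to ground terms, ground hedges and symbols of $\Fs$, respectively. The size of a constraint is its number of symbols.

Let $\K$ be a conjunction. An occurrence of a hedge variable in $\K$ is
\begin{itemize}
\item \emph{ordered} if it is an argument of an ordered symbol inside an equation;
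\item \emph{unordered} if it is an argument of an unordered symbol, inside an equation or a membership atom.
\end{itemize}
An argument of a function variable has each of these properties that it would have for some value of that variable. A hedge variable is \emph{mixed} if it has an ordered and an unordered occurrence.

The \emph{determined} variables of $\K$ form the least set with the following property: if all variables on one side of an equation of $\K$ are determined, then so are those on the other side. We call $\K$ \emph{tame} if each of its mixed variables is determined. A constraint is tame if all its disjuncts are.

In a \emph{well-moded} conjunction the primitive constraints can be ordered so that the variables of each membership atom, and those on one side of each equation, occur earlier. Hence all its variables are determined. In a \emph{KIF} constraint a hedge variable is never an argument of an unordered symbol, nor of a function variable unless $\Fu=\emptyset$. Hence it has no mixed variables. So both fragments are tame, and so is every constraint when $\Fo$ or $\Fu$ is empty.

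For a word $w$, the \emph{Parikh vector} $\Psi(w)$ records how often each letter occurs. We write $u\equiv_f w$ for $u=w$ if $f$ is ordered, and for $\Psi(u)=\Psi(w)$ if $f$ is unordered. A word is \emph{primitive} if it is nonempty and not a proper power. The words that commute with a primitive word are exactly its powers.

\section{Motivating Examples}\label{sec:examples}

\begin{example}
Let $a$ and $b$ be different ground terms. The equations
\[
(\bar x,a)\doteq(b,\bar x)\qquad\text{and}\qquad \fu(\bar x,\bar x,a)\doteq\fu(\bar y,\bar y)
\]
are both partially solved in the sense of~\cite{DFKM}. Counting occurrences of $a$ shows that neither has a solution. A program that generates one of them therefore returns an answer that stands for nothing. Each equation is tame, so the algorithm of Section~\ref{sec:tame} rejects it.
\end{example}

\begin{example}\label{ex:div}
The solutions of
\[
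(\bar u,a)\doteq(a,\bar u)\ \land\ (\bar z,\bar u,b)\doteq(\bar u,b,\bar z)
\]
are $\bar u\mapsto a^k$, $\bar z\mapsto(a^kb)^g$ for $k,g\ge0$. An additional atom $\fu(\bar z)\inC\fu(\R)$ makes $\bar z$ mixed and imposes a semilinear condition on $\Psi(\bar z)=(gk,g)$. If $\bar u$ could be mixed too, we would have access to $k$, $g$ and $gk$, that is, to multiplication. With $\bar z$ alone we obtain only divisibility, and existential arithmetic with addition and divisibility is decidable~\cite{Bel,Lip}. One mixed variable therefore requires a different construction.
\end{example}

\section{Tame Constraints}\label{sec:tame}

This section has two main results:
\begin{itemize}
\item Satisfiability of tame constraints is in \NEXP, and in \PSPACE\ if all symbols are ordered (Theorems~\ref{thm:nexp} and~\ref{thm:pspace}).
\item Both bounds are optimal (Theorem~\ref{thm:hard}).
\end{itemize}

\subsection{Skeletons}

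Let $\K$ be a conjunction without function variables. A \emph{guard} is a subexpression $f(\R)$ of an expression in $\K$. Reading the outermost guards as letters, every subexpression $\R$ defines a language $L(\R)$ of words over guards. For a ground term $t$, let $\tp(t)$ be the set of guards $\alpha$ with $t\in\sem{\alpha}$. A ground hedge lies in $\sem{\R}$ iff one can obtain a word of $L(\R)$ by choosing one guard from the type of each of its elements.

A \emph{skeleton} for $\K$ consists of:
\begin{itemize}
\item a finite, linearly ordered alphabet $\Gamma$;
\item for each $\gamma\in\Gamma$, a set $\tau(\gamma)$ of guards, a symbol $f_\gamma\in\Fs$, and a word $w_\gamma$ over the letters smaller than $\gamma$;
\item a map $\ell$ that sends each term variable and each occurrence of a nonvariable term to a letter, and each hedge variable to a word.
\end{itemize}
We extend $\ell$ to the hedges in $\K$ by concatenation. We write $\gamma_1\cdots\gamma_k\models\R$ if $\alpha_1\cdots\alpha_k\in L(\R)$ for some $\alpha_i\in\tau(\gamma_i)$. The following conditions are required.
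\begin{enumerate}
\item[(S1)] Each guard in $\tau(\gamma)$ has the form $f_\gamma(\R)$, where $w'\models\R$ for some $w'\equiv_{f_\gamma}w_\gamma$.
\item[(S2)] For each occurrence $s=f(H)$ of a term, $f=f_{\ell(s)}$ and $\ell(H)\equiv_f w_{\ell(s)}$.
\item[(S3)] $\ell(s)=\ell(t)$ for each equation $s\doteq t$, and $\ell(H)\models\R$ for each atom $H\inC\R$.
\end{enumerate}
The \emph{value} of a letter is defined recursively by $\val(\gamma)=f_\gamma(\val(w_\gamma))$, where $\val$ acts on words letter by letter. The skeleton is \emph{normal} if no occurrence of a nonvariable term in a membership atom shares its letter with another occurrence of a nonvariable term.

\begin{restatable}{lemma}{LemSkeleton}\label{lem:skeleton}
Let $\K$ have size $n$. For every skeleton, $\val\circ\ell$ is a solution of $\K$. Conversely, for every solution $\sigma$ there is a normal skeleton with at most $n+2^n$ letters, all with values of height at most $2n+1$, in which each word $\ell(\bar x)$ has the same length as $\bar x\sigma$.
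\end{restatable}

\subsection{The Decision Algorithm}

To find a skeleton, we solve a system of word equations and a system of equations between Parikh vectors. The two interact only through the mixed variables. The word equations are short, but their alphabet is exponentially large. The next lemma separates these two parameters.

\begin{restatable}{lemma}{LemWords}\label{lem:words}
Let $h\colon\Gamma^*\to N$ be a morphism into a finite monoid given by its multiplication table. Let $E$ be a system of word equations without constants, with at most $n$ sides and at most $n$ occurrences of unknowns. Let an element $m_Y\in N$ be given for each unknown $Y$ of $E$. Whether $E$ has a solution $\sigma$ with $h(\sigma(Y))=m_Y$ for all $Y$ can be decided in nondeterministic time $|\Gamma|^{O(1)}(2|N|)^{n^{O(1)}}$.
\end{restatable}

\begin{restatable}{theorem}{ThmNexp}\label{thm:nexp}
Given a conjunction and a number $B$ in binary, it can be decided in \NEXP\ whether there is a solution in which every mixed variable has length at most $B$. In particular, satisfiability of tame constraints is in \NEXP.
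\end{restatable}

\begin{restatable}{theorem}{ThmPspace}\label{thm:pspace}
If $\Fu=\emptyset$, then satisfiability is in \PSPACE.
\end{restatable}

\subsection{Lower Bounds}

An unordered equation can say that two hedges list the same records in different orders. We use this standard device to check the rows and the columns of an exponentially large grid separately.

\begin{restatable}{theorem}{ThmHard}\label{thm:hard}
Satisfiability is \PSPACE-hard for every signature. If $\Fu\ne\emptyset$, it is \NEXP-hard, already for conjunctions with one equation and no mixed variable.
\end{restatable}

\section{Constraints with One Mixed Variable}\label{sec:mixed}

Again there are two main results:
\begin{itemize}
\item Word equations with a semilinear condition on the Parikh vector of one unknown are undecidable (Theorem~\ref{thm:words}).
\item Consequently, so are conjunctions with one mixed variable (Theorem~\ref{thm:undec}).
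\end{itemize}

\subsection{Equations for an Interval Exchange}

Let $\lambda=(\lambda_a,\lambda_b,\lambda_c,\lambda_d)$ be a vector of positive integers. Cut the points $1,\ldots,\lambda_a+\lambda_b+\lambda_c+\lambda_d$ into consecutive blocks $I_a,I_b,I_c,I_d$ of these lengths. Let $T_\lambda$ be the permutation that moves the blocks into the order $c,d,a,b$ and reverses the blocks $I_a$ and $I_d$. Let $\kappa(\lambda)$ be its number of cycles.

Consider the following equations, with constants $a,b,c,d$ and the ten unknowns $\theta(a)$, $\theta(b)$, $\theta(c)$, $\theta(d)$, $p_1,p_2,p_3,q_1,q_2,q_3$:
\begin{equation}\label{eq:tower}
\begin{aligned}
\theta(a)&=p_1\,a\,q_2, &\qquad \theta(c)&=p_3\,c\,q_3, &\qquad \theta(c)\theta(a)&=p_2\,ca\,q_1,\\
\theta(b)&=p_1\,b\,q_1, & \theta(d)&=p_3\,d\,q_2, & \theta(b)\theta(d)&=p_2\,bd\,q_3.
\end{aligned}
\end{equation}

\begin{restatable}{lemma}{LemTower}\label{lem:tower}
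A solution of \eqref{eq:tower}, over any alphabet, uses only the letters $a,b,c,d$. For every such solution and every vector $\mu$ of four positive integers, the vector $\lambda=\sum_{e\in\{a,b,c,d\}}\mu_e\Psi(\theta(e))$ satisfies $\kappa(\lambda)=\kappa(\mu)$.
\end{restatable}

The proof is a discrete form of Veech's zippered rectangles~\cite{Veech}. The map $T_\lambda$ derives from the Arnoux--Yoccoz exchange~\cite{AY} in its form with flips (see~\cite{HP}), and the matrix $M$ below is a product of the Arnoux--Rauzy matrices~\cite{AR}. We use no results from these papers.

For $\bv=(v_1,v_2,v_3)$ put $\lambda(\bv)=(v_1,v_2,v_3,v_1)$ and $\kappa(\bv)=\kappa(\lambda(\bv))$. A vector is \emph{positive} if all its entries are. For positive $\bt\in\Z^3$, define
\[
V_\bt=\Bigl\{\bv\in\Z^3\ \Big|\ \lambda(\bv)=\sum_e\lambda(\bt)_e\,\Psi(\theta(e))\text{ for some solution of \eqref{eq:tower}}\Bigr\}.
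\]
We also need a matrix and a nonempty open cone:
\[
M=\begin{pmatrix}4&3&2\\2&2&1\\1&1&1\end{pmatrix},\qquad
\U=\{\bv\in\mathbb{R}_{>0}^3\mid v_1>v_2,\ v_1>v_3,\ 2(v_2+v_3)>3v_1\}.
\]

\begin{restatable}{lemma}{LemKappa}\label{lem:kappa}
Let $\bt\in\Z^3$ be positive.
\begin{enumerate}
\item Every $\bv\in V_\bt$ is positive and satisfies $\kappa(\bv)=\kappa(\bt)$.
\item $M^j\bt\in V_\bt$ for all $j\ge0$.
\item If $\bt\in\U$, then all entries of $\bt$ are less than $4\kappa(\bt)$.
\end{enumerate}
\end{restatable}

So $\U$ is a hole: it contains only finitely many points of each set $V_\bt$. Finitely many linear images of this hole are enough to cut out a sparse set.

\begin{restatable}{lemma}{LemOrbit}\label{lem:orbit}
There are integer matrices $Q_0=\mathrm{Id},Q_1,\ldots,Q_k$ and $\bt\in\Z^3$ such that all $Q_i\bt$ are positive and the set
\[
O=\{\bv\in\Z^3\mid Q_i\bv\in V_{Q_i\bt}\text{ for }0\le i\le k\}
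\]
has the following properties.
\begin{enumerate}
\item $M^j\bt\in O$ for all $j\ge0$.
\item There are a real linear form $\varphi$ with positive coefficients and $\delta>0$ such that, for distinct $\bv,\bv'\in O$, one of $\varphi(\bv),\varphi(\bv')$ is at least $1+\delta$ times the other.
\end{enumerate}
\end{restatable}

\subsection{Multiplication}

A \emph{probe} is a system of word equations with constants from a finite alphabet $\Sigma$ and a distinguished unknown $z$, such that every solution, over any larger alphabet, uses only letters of $\Sigma$. Its \emph{spectrum} is the set of vectors $\Psi(\sigma(z))$ for solutions $\sigma$. A relation on $\N$ is \emph{observable} if it has the form
\[
\{\mathbf r\mid \Lambda(\mathbf r,\mathbf s,\mathbf m)\text{ for some $\mathbf s$ in the spectrum and some tuple $\mathbf m$ over }\N\},
\]
for a probe and a system $\Lambda$ of linear equations with integer coefficients.

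Two probes with disjoint alphabets and unknowns can be joined by the equation $z=z_1z_2$. The new spectrum is the product of the old ones. Hence observable relations are effectively closed under conjunction. They are also closed under existential quantification, and they include linear equations and inequalities. By Example~\ref{ex:div}, divisibility is observable.

\begin{restatable}{lemma}{LemMult}\label{lem:mult}
The relation $\{(x,y,xy)\mid x,y\in\N\}$ is observable.
\end{restatable}

\begin{restatable}{theorem}{ThmWords}\label{thm:words}
It is undecidable whether a given system of word equations has a solution in which the Parikh vector of one distinguished unknown lies in a given semilinear set. This holds even for probes.
\end{restatable}

\begin{restatable}{theorem}{ThmUndec}\label{thm:undec}
Suppose that $\Fo$ and $\Fu$ are nonempty. Satisfiability is undecidable for conjunctions that consist of equations built from one ordered symbol and a single atom $\fu(\bar z)\inC\fu(\R)$. It is also undecidable for constraints without membership atoms, in which each disjunct has one equation $\fu(\bar z)\doteq\fu(\bar z')$ and no other occurrence of an unordered symbol.
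\end{restatable}

\section{Solver}\label{sec:solver}

Theorems~\ref{thm:nexp}, \ref{thm:pspace}, \ref{thm:hard} and~\ref{thm:undec} together give the classification.

\begin{theorem}\label{thm:main}
Satisfiability of $\clph$ constraints is
\begin{enumerate}
\item \PSPACE-complete if $\Fu=\emptyset$;
\item \NEXP-complete if $\Fo=\emptyset$;
\item undecidable otherwise, already for conjunctions with one mixed variable.
\end{enumerate}
In the third case it is \NEXP-complete for constraints without mixed variables, and for tame constraints.
\end{theorem}

Let $\mathsf{solve}$ be the algorithm of~\cite[Sect.~5.2]{DFKM}. It terminates and returns a constraint that is $\mathsf{false}$ or partially solved, and that is equivalent to its input when the new variables are existentially quantified. Given a tame constraint, we can first decide its satisfiability, return $\mathsf{false}$ if it is unsatisfiable, and call $\mathsf{solve}$ otherwise.

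\begin{corollary}
There is a terminating solver that maps each unsatisfiable tame constraint to $\mathsf{false}$ and each satisfiable one to an equivalent partially solved constraint. If $\Fo$ and $\Fu$ are nonempty, no solver does this for all conjunctions with at most one mixed variable.
\end{corollary}

This carries over to programs. Suppose that no clause and no goal has a mixed variable, where arguments of predicates count as sides of equations. A derivation generates only equations between such arguments and primitive constraints of the goal and of renamed clauses. Their conjunction has no mixed variable, so it can be tested after each step. Every derivation that does not fail then has a satisfiable constraint. If all function symbols are of one kind, this applies to every program.

\section{Conclusion}\label{sec:conclusion}

We have determined the decidability and the complexity of satisfiability in $\clph$ for every signature. When both kinds of symbols are present, the boundary lies between zero mixed variables and one. Mixed variables do no harm if their length is bounded, which is why well-moded constraints fall on the decidable side.

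Our solver is complete in the sense that it detects every failure. It does not produce solved forms outside the well-moded and KIF fragments. We have not considered finite descriptions of all solutions of a tame constraint, nor constraints with negation.

\appendix
\section{Proofs}

\LemSkeleton*
\begin{proof}[Proof of Lemma~\ref{lem:skeleton}]
Take a skeleton and put $\sigma=\val\circ\ell$. By (S2) and induction on terms, $s\sigma=\val(\ell(s))$ for every occurrence $s$ of a term. By (S1) and induction on letters, $\tau(\gamma)\subseteq\tp(\val(\gamma))$. By (S3), $\sigma$ is a solution.

Conversely, let $\sigma$ be a solution. Let $W$ be the set of terms $s\sigma$, where $s$ is a nonvariable term occurring in an equation. We introduce three groups of letters, in increasing order.
\begin{enumerate}
\item For each type $\rho$ of a ground term there is a letter $[\rho]$ with $\tau([\rho])=\rho$. Choose a term $f(t_1,\ldots,t_k)$ of least height with this type. Give the letter the symbol $f$ and the word $[\tp(t_1)]\cdots[\tp(t_k)]$. Order these letters by the heights of the chosen terms.
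\item For each $t\in W$ there is a letter $\langle t\rangle$ with $\tau(\langle t\rangle)=\tp(t)$. For an arbitrary ground term $t$, let $e(t)$ be $\langle t\rangle$ if $t\in W$, and $[\tp(t)]$ otherwise. If $t=f(t_1,\ldots,t_k)\in W$, give $\langle t\rangle$ the symbol $f$ and the word $e(t_1)\cdots e(t_k)$. Order these letters by height. For each variable, and each nonvariable term in an equation, define $\ell$ by applying $e$ to its $\sigma$-value element by element.
\item Each occurrence $s=f(H)$ of a term in a membership atom gets its own letter $\ell(s)$, with the set $\tp(s\sigma)$, the symbol $f$ and the word $\ell(H)$. Subterms come before the terms that contain them.
\end{enumerate}
Every word $w_\gamma$ uses only smaller letters. The sets $\tau$ along $w_\gamma$ are the types of the arguments of a term with root $f_\gamma$ and type $\tau(\gamma)$. This gives (S1). Conditions (S2) and (S3), normality, and the claims about lengths and the number of letters follow directly from the construction.

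A term of nonempty type has height at most $n$, so every type occurs at height at most $n+1$. By induction, the values of the first group have height at most $n+1$. There are at most $n$ other letters, and each adds at most $1$.
\end{proof}

\LemWords*
\begin{proof}[Proof of Lemma~\ref{lem:words}]
We use recompression~\cite{Jez16,DJP}. Replace $N$ by $h(\Gamma^*)$, rejecting if some $m_Y$ lies outside it. Let $\Delta=N\times\N$ be a new alphabet, with $h(m,i)=m$. Each letter of either alphabet can be replaced by a word over the other with the same image. So we may look for solutions over $\Delta$.

A \emph{state} is a system with constants from $\Delta$ and with prescribed images for its unknowns. It has at most $n$ sides, $n$ occurrences of unknowns and $18n$ occurrences of letters. Up to renamings of letters that preserve $h$, there are $(2|N|)^{n^{O(1)}}$ states.

A \emph{move} from a state $E$ to a state $E'$ is given by two maps. The first, $\pi$, replaces each unknown $Y$ by $u_YYv_Y$ or by $u_Yv_Y$, where $u_Y$ and $v_Y$ are possibly empty powers of letters. The second, $\omega$, replaces each letter of $E'$ by a product of at most two powers of letters, with the same image under $h$. We require that $\pi(E)$ and $\omega(E')$ be identical. We also require that the image prescribed for $Y$ in $E$ equal the image of $\pi(Y)$ computed from the prescriptions in $E'$.

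If $\sigma'$ solves $E'$, then $Y\mapsto u_Y\,\omega(\sigma'(Y))\,v_Y$ solves $E$. Here $\omega$ fixes the letters outside $E'$, and the middle factor is omitted if $\pi$ drops $Y$.

The existence of a move can be verified within the time bound. Guess the $O(n)$ letters involved, the dropped unknowns, the exponents that are zero, and the image of each power. The identity $\pi(E)=\omega(E')$ then amounts to a comparison of shapes and to linear equations between exponents, one for each maximal run of a letter. A condition $h(a)^k=m$ confines $k$ to the empty set, one value, or an arithmetic progression, with parameters at most $|N|$. What remains is an integer program of size polynomial in $n$ and $\log|N|$.

Now let $E$ be a state with at least one unknown, at most $16n$ letter occurrences, and a solution $\sigma$. We give two moves that lead to a solvable state with at most $16n$ letter occurrences and that decrease $\sum_Y(1+|\sigma(Y)|)$.

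\emph{First move.} Let $u_Y$ be the maximal initial run of one letter in $\sigma(Y)$, and let $v_Y$ be the maximal final run of the remainder. Remove both from $\sigma(Y)$, and drop $Y$ if nothing is left. Now every maximal run in an evaluated side lies either in the explicit part or inside the value of one unknown. Replace each maximal run $a^k$, in the system and in the solution, by a fresh letter with image $h(a)^k$, using the same letter for equal runs. We obtain a solvable state with $r\le18n$ letter occurrences. The measure has decreased, and adjacent letters in the evaluated sides are distinct.

\emph{Second move.} The system has at least $r-2n$ occurrences of two adjacent explicit letters. By averaging, there is a partition $\Delta=\Delta_1\cup\Delta_2$ such that at least a quarter of them lie in $\Delta_1\Delta_2$. Move the first letter of $\sigma(Y)$ into $u_Y$ if it is in $\Delta_2$. Move the last remaining letter into $v_Y$ if it is in $\Delta_1$. Drop $Y$ if nothing is left. Now no factor in $\Delta_1\Delta_2$ crosses the boundary of an unknown, and such factors do not overlap. Replace each of them by a fresh letter with the same image, using the same letter for equal factors. The new state is solvable, the measure has not increased, and the number of letter occurrences is at most
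\[
r+2n-\tfrac14(r-2n)\le16n .
\]

Hence the input is solvable iff some sequence of moves leads to a state without unknowns whose equations are identities. The algorithm guesses such a sequence without repeated states.
\end{proof}

\ThmNexp*
\begin{proof}[Proof of Theorem~\ref{thm:nexp}]
Let $n$ be the size of the conjunction. ``Exponential'' refers to $n+\log B$. Guess the values of the function variables; this creates no new mixed variable. By Lemma~\ref{lem:skeleton} it suffices to look for a normal skeleton with at most $n+2^n$ letters and with $|\ell(\bar x)|\le B$ for all mixed $\bar x$.

Guess $\Gamma$, the sets $\tau(\gamma)$, the symbols $f_\gamma$, the letters $\ell(s)$ of all terms, and the words of the mixed variables. Check normality and the conditions that involve only these data. If $\gamma$ is the letter of a nonvariable term, choose one such occurrence $f(H)$ and put $w_\gamma=\ell(H)$. This loses nothing, since $w_\gamma$ matters only up to $\equiv_f$. The following words remain unknown:
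\begin{itemize}
\item $\ell(\bar x)$, for the variables $\bar x$ that are not mixed;
\item the other words $w_\gamma$;
\item the words $w'$ of (S1) for unordered $f_\gamma$. For ordered $f_\gamma$ we have $w'=w_\gamma$.
\end{itemize}
They must satisfy conditions of three kinds.
\begin{enumerate}
\item[(a)] Word equations $\ell(H)=\ell(H')$, for distinct occurrences $\fo(H)$ and $\fo(H')$ with the same letter. By normality both occurrences lie in equations. This system has polynomial size.
\item[(b)] Equations between Parikh vectors. Each hedge variable in them has an unordered occurrence.
\item[(c)] Conditions ``$u\models\R$'' and ``all letters of $u$ are smaller than $\gamma$'', where $u$ is a concatenation of unknowns and known words.
\end{enumerate}
No unknown occurs in both (a) and (b), because such a variable would be mixed.

Take an automaton without empty transitions and with $O(n)$ states for each language $L(\R)$, and form their disjoint union. Map a letter $\gamma$ to the pair consisting of the Boolean matrix of the transitions with labels in $\tau(\gamma)$, and $\gamma$ itself. Multiply second components by taking the maximum, with a new least element for the empty word. This defines a morphism $h$ into a monoid $N$ of exponential size, and each condition (c) depends only on $h(u)$. Guess the images of all unknowns and check (c). Two independent problems remain.

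The first consists of (b) and the prescribed images of the unknowns that do not occur in (a). Each set $h^{-1}(m)$ is accepted by an automaton with $|N|$ states. The Parikh image of an automaton is defined by an existential Presburger formula computable in polynomial time~\cite{SSMH}. So the problem is an existential Presburger formula of exponential size, and satisfiability of such formulas is in \textsf{NP} with respect to their size.

The second consists of (a) and the prescribed images of its unknowns. Its constants are at most $n$ known words, each a single letter or the word of a mixed variable. Let $N'$ consist of all factors of these words, the empty word and a zero. The product is concatenation if this gives a factor, and zero otherwise. Then $N'$ has exponential size, and each known word is the only preimage of its image under the natural morphism $\Gamma^*\to N'$. We may therefore replace the known words by unknowns with prescribed images in $N\times N'$. For each original unknown we guess an image in $N'$. Lemma~\ref{lem:words} solves the resulting problem in nondeterministic exponential time.

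Finally, consider any solution of a conjunction of size $n$. If the variables on one side of an equation have values of size at most $b$, where $b\ge1$, then those on the other side have values of size at most $nb$. Starting from $b=1$, at most $n$ such steps reach all determined variables. For a tame constraint we can thus guess a disjunct and take $B=n^n$.
\end{proof}

\ThmPspace*
\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Guess a disjunct, of size $n$, and the values of its function variables. By Lemma~\ref{lem:skeleton} we may restrict the remaining variables to values of height at most $2n+1$. Encode $f(H)$ as an opening bracket indexed by $f$, followed by the code of $H$ and a closing bracket. This encoding is injective on ground hedges. It turns equations into word equations, and regular hedge expressions into regular word expressions of linear size. The codes of terms, and of hedges, of height at most $2n+1$ are accepted by automata with $O(n)$ states that count the depth. After naming the left side of each membership atom by a new unknown, we have word equations whose unknowns are constrained by nondeterministic automata. Their solvability is in \PSPACE~\cite{DGH}.
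\end{proof}

\ThmHard*
\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix $f\in\Fs$, unordered if possible. Let $D_1,\ldots,D_r$ be disjoint finite sets of terms of the form $f(f,\ldots,f)$. A \emph{record} is a term $f(d_1,\ldots,d_r)$ with $d_j\in D_j$. It determines its components even if $f$ is unordered. A \emph{box} is the set of records with $d_j\in P_j$ for given $P_j\subseteq D_j$. It is denoted by $f(P_1\cdot\ldots\cdot P_r)$, where each set is read as a sum. Boxes are closed under intersection, and the complement $\overline P$ of a box $P$ among records is a union of $r$ boxes.

For boxes $P$ and $P'$, each of the following conditions on a hedge of records is therefore a membership atom of polynomial size:
\begin{itemize}
\item its first, or its last, record is in $P$;
\item none of its records is in $P$;
\item no record in $P$ is directly followed by a record in $P'$.
\end{itemize}
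For the last condition use
\[
\bigl(\overline P+P\cdot(P\setminus P')^*\cdot(\overline P\setminus P')\bigr)^*\cdot\bigl(\mathtt{eps}+P\cdot(P\setminus P')^*\bigr),
\]
removing empty sets by the usual simplifications.

We reduce from two tiling problems~\cite{vEB}. In both, the input includes a set of tiles with horizontal and vertical compatibility relations.

It is \PSPACE-hard to decide whether a rectangle with given first and last rows, and any number of rows, can be tiled. Represent a row by a record and the rectangle by a hedge variable. All requirements are conditions of the forms above.

It is \NEXP-hard to decide, for $m$ in unary, whether the $2^m\times2^m$ square can be tiled with a given tile at the origin. Let a record consist of $m$ column bits, $m$ row bits and a tile. We force a hedge variable $\bar x$ to list all positions once, row by row. To do so, view the bits as a counter $b_1,\ldots,b_{2m}$, least significant first, with the column bits first. Require the first record to have all bits $0$ and the last to have all bits $1$. Forbid a record $p$ to be followed by a record $q$ in these cases:
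\begin{itemize}
\item for some $k$, $p$ has $b_1=\cdots=b_{k-1}=1$, and $p,q$ agree on $b_k$;
\item for some $j<k$, $p$ has $b_j=0$, and $p,q$ differ on $b_k$;
\item $p$ has all bits $1$;
\item some column bit of $p$ is $0$, and the two tiles are horizontally incompatible.
\end{itemize}
These cases are covered by polynomially many pairs of boxes. Also prescribe the first tile. In the same way, force $\bar y$ to list the positions column by column, with vertical compatibility. If $f$ is unordered, then $f(\bar x)\doteq f(\bar y)$ says that both lists put the same tile at each position. Neither variable has an ordered occurrence.
\end{proof}

\LemTower*
\begin{proof}[Proof of Lemma~\ref{lem:tower}]
Give each point of the interval of $T_\mu$ a left and a right \emph{port}. Let $T_\mu$ act on ports, exchanging left and right on the two reversed blocks. Let $e_L$ and $e_R$ be the outer ports of the block $I_e$. Two ports \emph{face} each other if they are the right port of a point $i$ and the left port of $i+1$. By the definition of $T_\mu$:
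\begin{enumerate}
\item[(A)] The ports in each of the pairs $(a_R,b_L)$, $(b_R,c_L)$, $(c_R,d_L)$ face each other.
\item[(B)] The $T_\mu$-images of the ports in each of the pairs $(c_R,d_R)$, $(d_L,a_R)$, $(a_L,b_L)$ face each other.
\item[(C)] $T_\mu(c_L)=a_L$ and $T_\mu(b_R)=d_R$.
\end{enumerate}

\emph{Towers.} Above each point $i\in I_e$ place cells $(i,1),\ldots,(i,|\theta(e)|)$. Colour $(i,j)$ with the $j$th letter of $\theta(e)$. The cells $(i,1)$ form the \emph{base}. Let $S$ map each cell to the cell above it, and the top cell above $i$ to $(T_\mu(i),1)$. Then $S$ is a permutation with $\kappa(\mu)$ cycles, and $\lambda$ counts the cells of each colour. Cells also have two ports. The map $S$ preserves left and right inside a tower and acts on ports as $T_\mu$ does at the top.

By (C), the ports above the eight outer ports form six segments of $S$-orbits, which we call \emph{sides}. Their colours spell the six equations:
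\[
\begin{array}{l|cccccc}
\text{side above} & a_R & b_L & c_R & d_L & c_L\text{ then }a_L & b_R\text{ then }d_R\\ \hline
\text{colours} & p_1aq_2 & p_1bq_1 & p_3cq_3 & p_3dq_2 & p_2caq_1 & p_2bdq_3\\
\text{marked ports} & \hat a_R & \hat b_L & \hat c_R & \hat d_L & \hat c_L,\ \hat a_L & \hat b_R,\ \hat d_R
\end{array}
\]
The last row names the ports at the positions of the explicit constants. Thus $\hat e_L$ and $\hat e_R$ have colour $e$, and
\begin{equation}\label{eq:ends}
S(\hat c_L)=\hat a_L,\qquad S(\hat b_R)=\hat d_R .
\end{equation}

\emph{A graph on the cells.} Join ports by three kinds of edges.
\begin{enumerate}
\item[(i)] Join the right port of $(i,j)$ to the left port of $(i+1,j)$ if $i$ and $i+1$ are in the same block.
\item[(ii)] Each $p_j$ and each $q_j$ occurs on exactly two sides. Join the ports at corresponding positions of its two occurrences.
\item[(iii)] Join $\hat a_R$ to $\hat b_L$, join $\hat b_R$ to $\hat c_L$, and join $\hat c_R$ to $\hat d_L$.
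\end{enumerate}
Edges (i) and (ii) join cells of the same colour, and they use every unmarked port exactly once. So they form some cycles and, for each $e\in\{a,b,c,d\}$, one path $P_e$ of colour $e$ with end ports $\hat e_L$ and $\hat e_R$. Edges (iii) join $P_a,P_b,P_c,P_d$, in this order, into a path $P$ from $\hat a_L$ to $\hat d_R$. This path is a connected component of the graph.

We claim:
\begin{enumerate}
\item[(D)] Facing ports of the base are joined by an edge.
\item[(E)] $S$ maps each edge (i) or (ii), and each of the pairs $(\hat c_R,\hat d_R)$, $(\hat d_L,\hat a_R)$, $(\hat a_L,\hat b_L)$, to an edge.
\end{enumerate}
Within a block, (D) is rule (i). Between blocks, (A) and the table show that the two ports start the two sides that begin with the same $p_j$. They are joined by (ii) if $p_j$ is nonempty, and by (iii) otherwise.

For (E), an edge (i) goes to the edge above it or, at the top, to facing ports of the base, where (D) applies. An edge in $p_j$ goes to the next edge in $p_j$ or, after the last one, to an edge (iii). The three listed pairs are the marked ports directly before $q_3$, $q_2$ and $q_1$, respectively. Such a pair, or an edge in $q_j$, goes to the next edge in $q_j$ if there is one. Otherwise its ports are the last ones of their sides. By (B) and the table they go to facing ports of the base, and (D) applies.

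\emph{Conclusion.} By (E), each $S(P_e)$ is a path. Moreover $S(P_c)$, the reverse of $S(P_d)$, the reverse of $S(P_a)$, and $S(P_b)$ are joined in this order into one path. By \eqref{eq:ends} it runs from $\hat a_L$ to $\hat d_R$, so it is $P$. Thus $P$ is invariant under $S$, and $S$ acts on it as $T_\nu$, where $\nu_e$ is the number of cells of $P_e$.

The side above $a_R$ contains a cell of $P$ and a base cell. By invariance, $P$ contains that base cell. By (D) it contains the whole base, and by invariance it contains all cells. Hence only the colours $a,b,c,d$ occur, $\nu=\lambda$, and $\kappa(\lambda)=\kappa(\mu)$. The words $p_j$ and $q_j$ are spelled by cells, so they too use only these letters.
\end{proof}

\LemKappa*
\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
1. Each word $\theta(e)$ contains $e$, so $\bv$ is positive. The rest is Lemma~\ref{lem:tower}.

2. View $\theta$ as an endomorphism of $\{a,b,c,d\}^*$, and call it \emph{admissible} if it extends to a solution of \eqref{eq:tower}. The identity is admissible. If $\theta$ and $\theta'$ are admissible, then so is $\theta\circ\theta'$, with the words $\theta(p_j')p_j$ and $q_j\theta(q_j')$. The following endomorphisms are admissible, where unlisted letters are fixed and unlisted unknowns are empty:
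\[
\begin{array}{lll}
\theta_1\colon\ b\mapsto bda,\ c\mapsto cad, &\quad& q_1=da,\ q_3=ad;\\
\theta_2\colon\ c\mapsto bc,\ d\mapsto bd, && p_2=p_3=b;\\
\theta_3\colon\ a\mapsto ca,\ b\mapsto cb, && p_1=p_2=c.
\end{array}
\]
On Parikh vectors, $\theta_i$ sends $\lambda(\bv)$ to $\lambda(M_i\bv)$, where $M_i$ replaces $v_i$ by $v_1+v_2+v_3$. We have $M=M_1M_2M_3$. So $(\theta_1\circ\theta_2\circ\theta_3)^j$ shows that $M^j\bt\in V_\bt$.

3. Let $T=T_{\lambda(\bt)}$ and $s=t_1+t_2+t_3$. Consider a point $i$ with $t_1<i\le t_2+t_3$. Since $t_3<t_1$, it lies in $I_b$, so $T(i)=i+t_1+t_3$. Since $i>t_2$, we have $T(i)>s$, that is, $T(i)\in I_d$. On $I_d$ we have $T(j)=t_3+s+t_1+1-j$. Hence $T^2(i)=s+1-i$, which again lies in the range $(t_1,t_2+t_3]$. Each cycle therefore contains at most two points of this range, and
\[
\kappa(\bt)\ge\tfrac12(t_2+t_3-t_1)>\tfrac14t_1 .
\]
As $t_1$ is the largest entry, the claim follows.
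\end{proof}

\LemOrbit*
\begin{proof}[Proof of Lemma~\ref{lem:orbit}]
The matrix $M$ has determinant $1$ and characteristic polynomial $X^3-7X^2+5X-1$. This polynomial is irreducible over $\mathbb Q$ and has discriminant $-44$. So it has a real root $\beta>1$ and nonreal roots $\eta,\bar\eta$ with $|\eta|<1$. Let $\varphi$ and $\xi$ be nonzero linear forms with
\[
\varphi(M\bv)=\beta\varphi(\bv),\qquad \xi(M\bv)=\eta\,\xi(\bv).
\]
By the Perron--Frobenius theorem we can take $\varphi$ with positive coefficients. The map $(\varphi,\xi)\colon\mathbb R^3\to\mathbb R\times\mathbb C$ is an isomorphism. The rational vectors in the kernel of $\varphi$, or of $\xi$, form a proper $M$-invariant subspace of $\mathbb Q^3$. By irreducibility this subspace is zero.

On the half-space $\varphi>0$ put $\zeta(\bv)=\xi(\bv)/\varphi(\bv)$. This identifies the rays of the half-space with the points of $\mathbb C$. The positive vectors correspond to a bounded open set $\Pi$. It contains $0$, the image of the positive eigenvector of $M$. The cone $\U$ corresponds to a nonempty open set $\zeta(\U)$.

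For a polynomial $\chi\in\Z[X]$ with $\chi(\beta)>0$, the matrix $\chi(M)$ is invertible over $\mathbb Q$ and preserves the half-space, and
\[
\zeta(\chi(M)\bv)=\rho_\chi\,\zeta(\bv),\qquad\text{where }\rho_\chi=\chi(\eta)/\chi(\beta).
\]
The numbers $\rho_\chi$ are dense in $\mathbb C$. Indeed, a real polynomial of degree at most $2$ can take the value $1$ at $\beta$ and any given value at $\eta$. We can approximate it by a rational polynomial and clear denominators.

Choose $r$ with $\Pi\subseteq\{|s|<r\}$, and let $A=\{s\in\mathbb C\mid r\le|s|\le r\beta/|\eta|\}$. By density, the open sets $\rho_\chi^{-1}\zeta(\U)$ cover the annulus $A$. By compactness finitely many of them do, say those for $\chi_1,\ldots,\chi_k$. Put $Q_i=\chi_i(M)$. Since $\zeta(M^j(1,1,1)^\top)\to0$, we can choose $\bt=M^j(1,1,1)^\top$ with $j$ so large that all $Q_i\bt$ are positive.

As $Q_i$ commutes with $M$, Lemma~\ref{lem:kappa}(2) gives $Q_iM^j\bt=M^jQ_i\bt\in V_{Q_i\bt}$ for all $j\ge0$. This proves property~1.

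Now let $\bv\in O$. Then $\bv\in V_\bt$ is a positive integer vector, so $0<|\zeta(\bv)|<r$. Each application of $M^{-1}$ multiplies $|\zeta|$ by $\beta/|\eta|$. Hence $\zeta(M^{-j}\bv)\in A$ for some $j\ge1$. For some $i$, the integer vector $\bw=Q_iM^{-j}\bv$ then lies in $\U$. Parts 1 and 2 of Lemma~\ref{lem:kappa} give
\[
\kappa(\bw)=\kappa(M^j\bw)=\kappa(Q_i\bv)=\kappa(Q_i\bt).
\]
By part 3, only finitely many $\bw$ are possible. Thus $M^{-j}\bv=Q_i^{-1}\bw$ lies in a finite set independent of $\bv$.

It follows that the ratios $\varphi(\bv)/\varphi(\bv')$, for $\bv,\bv'\in O$, lie in finitely many sets of the form $\{\gamma\beta^j\mid j\in\Z\}$ with $\gamma>0$. Such ratios cannot accumulate at $1$. The ratio equals $1$ only if $\bv=\bv'$, because $\varphi$ is injective on $\Z^3$. This proves property~2.
\end{proof}

\LemMult*
\begin{proof}[Proof of Lemma~\ref{lem:mult}]
For positive $\bt\in\Z^3$, add to \eqref{eq:tower} a new letter $\#$ and the equations
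\[
u=\theta(a)^{t_1}\theta(b)^{t_2}\theta(c)^{t_3}\theta(d)^{t_1},\qquad z\,u\#=u\#\,z .
\]
By Lemma~\ref{lem:tower}, $u$ does not contain $\#$. So $u\#$ is primitive, and the second equation says that $z=(u\#)^g$ for some $g\ge0$. This system is a probe. Requiring $g\ge1$ and equal counts of $a$ and $d$, we see that $\{(g,g\bv)\mid g\ge1,\ \bv\in V_\bt\}$ is observable.

Now take $Q_i$, $\bt$ and $O$ from Lemma~\ref{lem:orbit}. The relation
\[
\mathsf{Sc}(g,\bw)\quad:\Longleftrightarrow\quad g\ge1\text{ and }\bw\in gO
\]
holds iff $g\ge1$ and $Q_i\bw\in gV_{Q_i\bt}$ for $0\le i\le k$. So it is observable as well.

The remaining arithmetic is that of Gambhir~\cite[Sect.~3]{Gambhir}, with vectors in place of numbers; its first step goes back to Pheidas~\cite{Phe}. Scale $\varphi$ so that its coefficients lie between $1$ and some constant $C$. Fix an integer $C'>C/\delta$. For $D\in\N$ and $\bu,\bw\in\N^3$, consider the conditions
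\begin{equation}\label{eq:cal}
D\ge C'(1+u_1+u_2+u_3),\qquad \mathsf{Sc}(D,\bw),\qquad \mathsf{Sc}(D+1,\bw+\bu).
\end{equation}
They hold if $\bu\in O$, $D$ is large enough and $\bw=D\bu$.

Conversely, they imply $\bw=D\bu$. To see this, write $\bw=D\bv$ and $\bw+\bu=(D+1)\bv'$ with $\bv,\bv'\in O$. Then $\bu=\bv'+D(\bv'-\bv)$. If $\varphi(\bv)>\varphi(\bv')$, then
\[
\varphi(\bu)\le(1-D\delta)\varphi(\bv')<0,
\]
which is impossible. If $\varphi(\bv')>\varphi(\bv)$, then
\[
\varphi(\bu)\ge D\delta\varphi(\bv)\ge D\delta>C(u_1+u_2+u_3)\ge\varphi(\bu),
\]
which is also impossible. So $\bv=\bv'=\bu$.

Write $m=u_1$, so that $w_1=Dm$. We claim that $o=xy$ iff there are $D,\bu,\bw,p$ that satisfy \eqref{eq:cal} and
\[
x,y,o<m,\quad m\mid D,\quad m+1\mid D,\quad p<w_1,\quad D\mid p,\quad D+1\mid p+y,\quad D+x\mid p+o .
\]
If $o=xy$, choose $\bu=M^j\bt$ with $u_1>x,y,o$. Take for $D$ a large multiple of $m(m+1)$, and put $\bw=D\bu$ and $p=Dy$.

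Conversely, the conditions give $D\ge m(m+1)$ and $p=Dl$ with $l<m$. Then $D+1$ divides $y-l$, so $l=y$. Next $D+x$ divides $o-xy$, and $|o-xy|<m^2\le D$. So $o=xy$.

All the conditions are observable, and hence so is multiplication.
\end{proof}

\ThmWords*
\begin{proof}[Proof of Theorem~\ref{thm:words}]
Solvability of Diophantine equations over $\N$ is undecidable~\cite{Mat}. Such an equation can be written as a conjunction of linear equations and equations $o=xy$. By Lemma~\ref{lem:mult} and closure under conjunction, we can compute a probe and a linear system $\Lambda$ that define its set of solutions. The set
\[
\mathcal S=\{\mathbf s\mid\Lambda(\mathbf r,\mathbf s,\mathbf m)\text{ for some tuples }\mathbf r,\mathbf m\text{ over }\N\}
\]
is definable in Presburger arithmetic, hence effectively semilinear~\cite{GS}. The Diophantine equation is solvable iff the spectrum of the probe meets $\mathcal S$.
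\end{proof}

\ThmUndec*
\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Take a probe and a nonempty semilinear set $\mathcal S$. Represent the letters by distinct ground terms $\fo(\fo,\ldots,\fo)$, the unknowns by hedge variables, and the word equations by equations between hedges. Hedge variables range over words in the alphabet of all ground terms. By the definition of a probe, this gives no additional solutions.

Each linear component of $\mathcal S$ is the Parikh image of a language $w_0w_1^*\cdots w_k^*$ with $w_1,\ldots,w_k$ nonempty. Let $\R$ be the sum of these expressions. Then $\fu(\bar z)\inC\fu(\R)$ says exactly that $\Psi(\bar z)\in\mathcal S$. The first claim now follows from Theorem~\ref{thm:words}.

For the second claim, form one disjunct for each linear component. Write $w_i=r_i^{e_i}$ with $r_i$ primitive, and add to the equations of the probe
\[
(\bar u_i,r_i)\doteq(r_i,\bar u_i)\quad(1\le i\le k),\qquad
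\bar z'\doteq(w_0,\bar u_1^{\,e_1},\ldots,\bar u_k^{\,e_k}),\qquad
\fu(\bar z)\doteq\fu(\bar z').
\]
Here the $\bar u_i$ and $\bar z'$ are new variables, and exponents denote repetition. The first two kinds of equations let $\bar z'$ range over $w_0w_1^*\cdots w_k^*$. The last says that $\Psi(\bar z)=\Psi(\bar z')$.
\end{proof}

\end{document}
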